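\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Probabilistically strong solutions to stochastic 3D NSE]{Global probabilistically strong solutions to stochastic 3D Navier--Stokes equations: a short proof of existence and non-uniqueness}
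\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmanov\'a, Zhu and Zhu proved that the three dimensional Navier--Stokes equations with additive trace class noise have infinitely many global probabilistically strong and analytically weak solutions for each divergence free initial condition in $L^2$. We give a short self-contained proof, which also yields continuity of the trajectories in $L^2$ and a continuum of distinct laws. The building blocks are time independent and are a Fourier version of Zhao's logarithmic Mikado flows. Each step of the iteration has two parameters, which are fixed by convergence in probability. The argument uses no intermittent jets, correctors, stopping times, moment estimates for the iterates or gluing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Convex integration, which De~Lellis and Sz\'ekelyhidi brought into fluid dynamics \cite{DLS09,DLS13}, has shown that finite kinetic energy does not single out a solution of the three dimensional Navier--Stokes equations. The first such result is due to Buckmaster and Vicol \cite{BV19}. It was followed by the work of Buckmaster, Colombo and Vicol \cite{BCV22}, where intermittent jets were introduced, and by that of Burczak, Modena and Sz\'ekelyhidi \cite{BMS21}, which allows for any initial condition in $L^2$. More recently, Zhao \cite{Z26} constructed stationary solutions of finite energy.

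In the presence of noise the method is also a tool for existence. Compactness arguments produce martingale solutions \cite{FG95}, but do not show that a solution can be adapted to a noise given in advance; see the discussion in \cite{F08}. Hofmanov\'a, Zhu and Zhu obtained adapted solutions by convex integration, first up to a stopping time \cite{HZZ19}, and then globally in time and for arbitrary initial data \cite{HZZ21}. The purpose of this note is to give a simple proof of the latter theorem.

\subsection{Main results}

We study the system
\begin{equation}\label{eq:ns}
\begin{aligned}
\dif u+\dv(u\otimes u)\,\dif t+\nabla P\,\dif t&=\Delta u\,\dif t+\dif B,\\
\dv u&=0,\\
u(0)&=u_0
\end{aligned}
\end{equation}
on $\T^3$. The noise $B$ is a $GG^*$-Wiener process on a given probability space $(\Omega,\cF,\bP)$, where $G$ is any Hilbert--Schmidt operator with values in $L^2$. The notion of solution is recalled in Section~\ref{s:prob}.

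\begin{theorem}\label{th:main}
Suppose that $u_0$ is independent of $B$, and that $\bP$-a.s.\ it is divergence free and belongs to $L^2$. Then \eqref{eq:ns} has a family $(u^\theta)_{\theta\in\R}$ of probabilistically strong and analytically weak solutions on $[0,\infty)$ such that $\bP$-a.s.
\begin{equation}\label{eq:reg}
u^\theta\in C([0,\infty);L^2),\qquad u^\theta-e^{t\Delta}u_0\in C\big([0,\infty);W^{\frac12,\frac{31}{30}}\big).
\end{equation}
If $\theta\neq\theta'$ and $t>0$, then $u^\theta(t)\neq u^{\theta'}(t)$ $\bP$-a.s., and these two random variables have different laws.
\end{theorem}

\begin{corollary}\label{cor:law}
Uniqueness in law fails for \eqref{eq:ns}, whichever probability measure on the divergence free fields in $L^2$ is prescribed as the initial law.
\end{corollary}

\begin{remark}
These statements contain \cite[Theorem~1.1, Corollary~1.2]{HZZ21}, where the solutions are placed in $L^p_{\rm loc}([0,\infty);L^2)$ for all $p<\infty$ and in $C([0,\infty);W^{\frac12,\frac{31}{30}})$. The second assertion needs a qualification at $t=0$, since it forces $u_0\in W^{\frac12,\frac{31}{30}}$ and this space does not contain $L^2$. What the argument of \cite{HZZ21} establishes is the second property in \eqref{eq:reg}. It implies that $u^\theta$ is continuous in $W^{\frac12,\frac{31}{30}}$ on $(0,\infty)$ in all cases, and on $[0,\infty)$ whenever $u_0$ lies in that space.
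\end{remark}

Later work has improved on \cite{HZZ21} in several ways. Chen, Dong and Zhu \cite{CDZ22} replaced stopping times by moment estimates in a scheme based on temporal intermittency, which gives solutions in other function spaces; see also \cite{HZZ22}. Continuity in $L^2$ for arbitrary data was first proved by Cheskidov, Zeng and Zhang \cite{CZZ24}, using intermittent flows, moment estimates, a backward iteration started from an auxiliary nonlinear equation, and gluing. What we contribute is therefore the proof. It is qualitative and gives no moment bounds, energy profile or $H^\gamma$-regularity. In particular, we do not treat the separate result of \cite{HZZ21} on Markov selections.

\subsection{Ideas of the proof}

As usual, we solve the equation up to an error $\dv R$ and remove the stress $R$ by iteration. The simplification has three sources.

The first is the choice of building blocks. The Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS17}, concentrated at a single scale, just fail to make the viscous error small in three dimensions. This is why jets or temporal intermittency, and with them temporal correctors, appear in the works above. Zhao \cite{Z26} discovered, for the stationary problem, that a Mikado flow with a dipole profile gains a logarithm. It has unit $L^2$-norm although its Laplacian is the divergence of a tensor which is small in $L^1$. We take this idea from \cite{Z26} and apply it to the evolution problem. On the torus we reduce it to the divergence of $\sum_{m\in\Z^2\setminus\{0\}}|m|^{-2}$. Moreover, we modulate the small tensor rather than the flow, and define the perturbation by solving a stationary Stokes problem. It is then divergence free and its linear error is explicit. One commutator estimate takes the place of the correctors and of the modulated viscosity identity of \cite{Z26}.

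The second is that we never need a rate. In the deterministic case, it was stressed by Sattig and Sz\'ekelyhidi \cite{SS23} that a qualitative perturbation step is enough for intermittent convex integration. For us this removes the probabilistic difficulty. Parameters chosen for each $\omega$ separately would destroy adaptedness. However, the errors tend to zero for each $\omega$, hence in probability, and so \emph{deterministic} parameters work outside an event of small probability. The Borel--Cantelli lemma then gives convergence on all of $[0,\infty)$ at once. From \cite{HZZ19,HZZ21} we keep the separation of the linear stochastic part and the one-sided mollification in time.

The third concerns the initial condition. Following \cite{CZZ24}, we use a time dependent regularization to make the first stress vanish at $t=0$. We do this by a linear formula instead of an auxiliary nonlinear equation. The iteration preserves this property without any cut-off in time. It also leaves the lowest Fourier modes of the velocity unchanged, and this gives non-uniqueness.

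\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s:not} fixes the notation and lists the classical facts we use. Theorem~\ref{th:main} and Corollary~\ref{cor:law} are proved in Section~\ref{s:con}. Appendix~\ref{s:A} contains two elementary estimates, and Appendix~\ref{s:B} the building blocks.

\section{Notations}\label{s:not}

\subsection{Function spaces and operators}

The torus $\T^3=(\R/2\pi\Z)^3$ carries its normalized measure, so that $|\hat f(k)|\le\|f\|_{L^1}\le\|f\|_{L^2}$. We set $\|f\|_{W^{s,p}}=\|(1-\Delta)^{s/2}f\|_{L^p}$, $H^s=W^{s,2}$ and
\[
X:=W^{\frac12,\frac{31}{30}}.
\]
The divergence free fields in $L^2$, of arbitrary mean, form the space $L^2_\sigma$, and $\PP$ is the orthogonal projection onto it. Symmetric $3\times3$ matrices form the space $\Sym$, with the Euclidean norm. For a Banach space $E$ we write $CE=C([0,\infty);E)$ and $\|f\|_{C_TE}=\sup_{0\le t\le T}\|f(t)\|_E$.

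The heat semigroup is strongly continuous and contractive on $L^p$ for $1\le p<\infty$. For $1<p<\infty$, $s\geq0$ and $0<t\le T$, it maps $L^1$ to $L^p$ with norm at most $Ct^{-\frac32(1-\frac1p)}$, and $L^p$ to $W^{s,p}$ with norm at most $Ct^{-s/2}$. Since $\PP$ is bounded on $L^p$, these classical bounds give
\begin{equation}\label{eq:heat}
\|e^{t\Delta}\PP\dv F\|_{W^{s,p}}\le C\,t^{-\frac{1+s}{2}-\frac32(1-\frac1p)}\|F\|_{L^1},\qquad 0<t\le T.
\end{equation}
For the space $X$ the power of $t$ is $-99/124>-1$. Therefore
\begin{equation}\label{eq:L}
\cL F(t):=\int_0^te^{r\Delta}\PP\dv F(t-r)\,\dif r
\quad\text{is bounded from } C([0,T];L^1)\text{ to }C([0,T];X).
\end{equation}
It is the solution of $(\partial_t-\Delta)y=\PP\dv F$, $y(0)=0$.

Let $\Delta^{-1}$ have the symbol $-|k|^{-2}\mathbf 1_{k\neq0}$. Then $\nabla\Delta^{-1}f=K*f$, where $K$ is the gradient of the Green function of the torus. It satisfies $|K(x)|\le C|x|^{-2}$ on $[-\pi,\pi]^3$, so $K\in L^1$. As a variant of the inverse divergence of \cite{DLS13}, we use
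\[
\cR f:=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{\mathsf T}.
\]
If the vector field $f$ has mean zero, then $\dv\cR f=f+\nabla\Delta^{-1}\dv f$, and hence $\PP\dv\cR f=\PP f$.

Finally, let $\cG$ have the symbol $|k|^{-2}\mathbf 1_{|k|>1}$, and put
\[
\cT:=\cG\,\PP\dv.
\]
Both $\cG$ and $\Delta\cG$ are bounded on $L^1$. Indeed, $\cG$ is the convolution with an $L^2$ function, while $\Id+\Delta\cG$ is the projection onto the seven modes $|k|\le1$.

\subsection{Probabilistic elements}\label{s:prob}

Let $\cF_t$ be generated by $u_0$, by $B(s)$ for $s\le t$, and by the $\bP$-null sets. Adaptedness refers to this filtration, and statements about trajectories hold outside a null set. A probabilistically strong and analytically weak solution of \eqref{eq:ns} will be an adapted process $u$ with trajectories in $CL^2_\sigma$ such that
\begin{equation}\label{eq:weak}
\langle u(t),\varphi\rangle=\langle u_0+B(t),\varphi\rangle+\int_0^t\big(\langle u,\Delta\varphi\rangle+\langle u\otimes u,\nabla\varphi\rangle\big)\,\dif s
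\end{equation}
for all $t\geq0$ and all smooth divergence free $\varphi$. Since only $\PP B$ enters here, we may assume that $B=\PP B$. We have $\mathbf E\|B(t)-B(s)\|_{L^2}^{2m}\le C_m|t-s|^m$ for all $m\in\mathbb N$. By Kolmogorov's criterion, the trajectories of $B$ are thus locally $\frac25$-H\"older continuous in $L^2$.

\section{Construction of global probabilistically strong solutions}\label{s:con}

We begin with the linear part of the problem. Define
\[
z(t):=e^{t\Delta}u_0+Z(t),\qquad Z(t):=e^{t\Delta}B(t)+\int_0^t\Delta e^{(t-r)\Delta}\big(B(r)-B(t)\big)\,\dif r.
\]
One checks on each Fourier mode that $Z(t)=B(t)+\int_0^t\Delta Z\,\dif s$, so $Z$ is the stochastic convolution. For $t\le T$, the H\"older continuity of $B$ gives
\[
\|Z(t)\|_{H^{3/4}}\le C(\omega,T)\Big(t^{\frac25-\frac38}+\int_0^t(t-r)^{-1-\frac38+\frac25}\,\dif r\Big),
\]
which is bounded. As its Fourier coefficients are continuous, $Z$ belongs to $CH^{1/2}\subset CX$. Consequently, $z$ is adapted, has trajectories in $CL^2_\sigma$, and satisfies $z(0)=u_0$.

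\begin{definition}
A \emph{relaxed solution} is a pair of adapted processes $(v,R)$, with trajectories in $CL^2_\sigma$ and $CL^1(\T^3;\Sym)$ respectively, such that
\begin{equation}\label{eq:relaxed}
v=z-\cL(v\otimes v-R),\qquad R(0)=0.
\end{equation}
\end{definition}

If $R=0$, then $v$ satisfies \eqref{eq:weak} for trigonometric polynomials $\varphi$, and by density for all smooth divergence free $\varphi$. Our main iteration makes $R$ small with high probability.

\begin{proposition}\label{p:it}
There is a universal constant $M$ with the following property. For every relaxed solution $(v,R)$ and all $T,\eps>0$, there is a relaxed solution $(\tilde v,\tilde R)$ such that the Fourier coefficients of $\tilde v-v$ vanish identically for $|k|\le1$ and, with probability at least $1-\eps$,
\begin{equation}\label{eq:it}
\|\tilde R(t)\|_{L^1}\le\eps,\qquad \|\tilde v(t)-v(t)\|_{L^2}^2\le M\|R(t)\|_{L^1}+\eps\qquad\text{for all }t\in[0,T].
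\end{equation}
\end{proposition}

We postpone the proof to Section~\ref{s:it} and first deduce the main results.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the first iterate.} For $\theta\in\R$ let
\[
S^\theta(t):=e^{\sqrt t\,\Delta}(u_0\otimes u_0)+\theta\,t\cos x_1\,(e_1\otimes e_2+e_2\otimes e_1),
\]
and set
\[
v_0:=z-\cL S^\theta,\qquad R_0:=v_0\otimes v_0-S^\theta.
\]
The process $S^\theta$ is adapted and continuous in $L^1$, with $S^\theta(0)=u_0\otimes u_0$. By \eqref{eq:heat} with $s=0$ and $p=2$, for $0<t\le T$,
\[
\|\PP\dv S^\theta(t)\|_{L^2}\le Ct^{-5/8}\|u_0\|_{L^2}^2+|\theta|t.
\]
This is integrable on $[0,T]$, so $\cL S^\theta$ lies in $CL^2_\sigma$ and vanishes at $t=0$. Hence $v_0(0)=u_0$ and $R_0(0)=0$, and $(v_0,R_0)$ is a relaxed solution.

\emph{Step 2: convergence.} For $q\geq1$, let $(v_q,R_q)$ be the result of applying Proposition~\ref{p:it} to $(v_{q-1},R_{q-1})$ with $T=q$ and $\eps=4^{-q}$. By the Borel--Cantelli lemma, $\bP$-a.s.\ the bounds \eqref{eq:it} hold at all but finitely many steps. Thus, for all $q\geq q_0(\omega)$,
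\[
\|R_q\|_{C_qL^1}\le4^{-q},\qquad\|v_{q+1}-v_q\|_{C_qL^2}^2\le(M+1)4^{-q}.
\]
It follows that $\bP$-a.s., locally uniformly in time, $R_q\to0$ in $L^1$ and $v_q$ converges in $L^2_\sigma$ to a continuous process $u^\theta$. The limit is adapted because each $v_q$ is. By \eqref{eq:L} we can pass to the limit in \eqref{eq:relaxed} and obtain
\[
u^\theta=e^{t\Delta}u_0+Z-\cL(u^\theta\otimes u^\theta).
\]
So $u^\theta$ solves \eqref{eq:ns}. Both $Z$ and $\cL(u^\theta\otimes u^\theta)$ belong to $CX$, which proves \eqref{eq:reg}.

\emph{Step 3: non-uniqueness.} Let $g(x)=\sin x_1\,e_2$. We have $\PP\dv(S^\theta-S^0)=-\theta tg$ and $\Delta g=-g$, so that
\[
v_0=z-\cL S^0+\theta(t-1+e^{-t})g.
\]
The iteration does not change the modes $|k|\le1$. Therefore
\[
\langle u^\theta(t),g\rangle=\langle v_0(t),g\rangle=Y(t)+\tfrac\theta2(t-1+e^{-t}),
\]
where $Y(t):=\langle z(t)-\cL S^0(t),g\rangle$ does not depend on $\theta$. For $t>0$ we have $t-1+e^{-t}>0$, so different values of $\theta$ give a.s.\ different values of $u^\theta(t)$. They also give different laws, since no probability measure on $\R$ is invariant under a nonzero translation.
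\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
On a product space, take $u_0$ with the given law and independent of $B$, and apply Theorem~\ref{th:main}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:it}}\label{s:it}

We construct a relaxed solution $(\tilde v,\tilde R)$ for each mollification length $\ell>0$ and each integer frequency $n\geq2$. These two deterministic parameters are chosen at the very end.

\subsubsection{Decomposition of the stress and mollification}

Following Nash \cite{N54}, we split the stress into matrices of rank one. Let
\[
\Lambda:=\{e_i\pm e_j:\ 1\le i<j\le3\}.
\]
The six matrices $\xi\otimes\xi$, $\xi\in\Lambda$, form a basis of $\Sym$, and their sum is $4\,\Id$. Write $R=\sum_\xi c_\xi(R)\,\xi\otimes\xi$ with linear forms $c_\xi$, and define, pointwise in $(\omega,t,x)$,
\[
\rho:=\max_{\xi\in\Lambda}c_\xi(R),\qquad b_\xi:=\big(\rho-c_\xi(R)\big)^{1/2}.
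\]
Then, with a universal constant $M$,
\begin{equation}\label{eq:b}
R+\sum_\xi b_\xi^2\,\xi\otimes\xi=4\rho\,\Id,\qquad 2\sum_\xi b_\xi^2\le M|R|.
\end{equation}
Since $b_\xi^2$ is a Lipschitz function of $R$, we have $\|b_\xi(t)-b_\xi(s)\|_{L^2}^2\le C\|R(t)-R(s)\|_{L^1}$. So $b_\xi$ is adapted and continuous in $L^2$, and $b_\xi(0)=0$. We extend it by zero to negative times and put
\[
a_\xi(t):=\frac1\ell\int_{t-\ell}^te^{\ell\Delta}b_\xi(s)\,\dif s.
\]
These amplitudes are adapted, are of class $C^1$ in time with values in $C^N(\T^3)$ for every $N$, and satisfy $a_\xi(0)=\partial_ta_\xi(0)=0$. Each trajectory of $b_\xi$ is uniformly continuous on $(-\infty,T]$ and has compact range in $L^2$ there. Hence $\|a_\xi-b_\xi\|_{C_TL^2}\to0$ as $\ell\to0$, and so
\begin{equation}\label{eq:E}
E_\ell:=4\sum_\xi\|a_\xi^2-b_\xi^2\|_{C_TL^1}\to0\quad\text{as }\ell\to0,\qquad\bP\text{-a.s.}
\end{equation}

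\subsubsection{Construction of $\tilde v$}

Lemma~\ref{l:blocks} provides smooth functions $\phi_\xi:\T^3\to\R$ and $F_\xi:\T^3\to\Sym$, $\xi\in\Lambda$, which depend on $n$ but not on $\omega$ or $t$. They satisfy
\begin{gather}
\phi_\xi\text{ is $\tfrac{2\pi}{n}$-periodic in each variable},\qquad\xi\cdot\nabla\phi_\xi=0,\qquad\|\phi_\xi\|_{L^2}=1,\qquad\cT F_\xi=\phi_\xi\,\xi,\label{eq:B1}\\
\|F_\xi\|_{L^1}\le\tfrac1n,\qquad\|\phi_\xi\|_{L^1}\le\tfrac1n,\qquad\|\phi_\xi\phi_{\xi'}\|_{L^1}\le\tfrac1n\quad\text{for }\xi\neq\xi'.\label{eq:B2}
\end{gather}
We define
\[
A:=\sum_\xi a_\xi F_\xi,\qquad w:=\cT A,\qquad\tilde v:=v+w.
\]
The perturbation $w$ is adapted, smooth in space and $C^1$ in time. It is divergence free, has no modes with $|k|\le1$, and vanishes at $t=0$.

\subsubsection{Definition of the Reynolds stress $\tilde R$}

Let $\tilde R:=R_{\rm lin}+R_{\rm quad}+R_{\rm osc}+R_{\rm mol}$, where
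\begin{align*}
R_{\rm lin}&:=\cG\partial_tA-\Delta\cG A,\\
R_{\rm quad}&:=v\otimes w+w\otimes v+w\otimes w-\sum_\xi a_\xi^2\phi_\xi^2\,\xi\otimes\xi,\\
R_{\rm osc}&:=\sum_\xi\cR\big((\xi\cdot\nabla a_\xi^2)(\phi_\xi^2-1)\,\xi\big),\\
R_{\rm mol}&:=\sum_\xi(a_\xi^2-b_\xi^2)\,\xi\otimes\xi.
\end{align*}
Each term is symmetric, adapted, continuous in $L^1$ and zero at $t=0$.

Let us verify \eqref{eq:relaxed}. By the definition of $\cT$ we have $(\partial_t-\Delta)w=\PP\dv R_{\rm lin}$, that is, $w=\cL R_{\rm lin}$. Next, \eqref{eq:b} gives
\[
R+\tilde v\otimes\tilde v-v\otimes v=R_{\rm quad}+R_{\rm mol}+4\rho\,\Id+\sum_\xi a_\xi^2(\phi_\xi^2-1)\,\xi\otimes\xi.
\]
The operator $\PP\dv$ annihilates $\rho\,\Id$. Since $\xi\cdot\nabla\phi_\xi=0$,
\[
\dv\big(a_\xi^2(\phi_\xi^2-1)\,\xi\otimes\xi\big)=(\xi\cdot\nabla a_\xi^2)(\phi_\xi^2-1)\,\xi.
\]
This field has mean zero, being a divergence, so the last sum above and $R_{\rm osc}$ have the same image under $\PP\dv$. Altogether,
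\[
\cL\tilde R=w+\cL(R+\tilde v\otimes\tilde v-v\otimes v)=\tilde v-z+\cL(\tilde v\otimes\tilde v),
\]
where the second equality is \eqref{eq:relaxed} for $(v,R)$. Thus $(\tilde v,\tilde R)$ is a relaxed solution.

\subsubsection{Estimates for $\tilde v$}

Here and in the next step we fix $\omega$ and $\ell$, and let $n\to\infty$. The constants implicit in $\lesssim$ may depend on $\omega$, $\ell$ and $T$, but not on $n$.

Put $W:=\sum_\xi a_\xi\phi_\xi\,\xi=\sum_\xi a_\xi\cT F_\xi$. The commutator estimate of Lemma~\ref{l:com}, together with \eqref{eq:B1} and \eqref{eq:B2}, gives
\begin{equation}\label{eq:w}
\|w-W\|_{C_TL^2}\lesssim\tfrac1n,\qquad\|w\|_{C_TL^2}+\|W\|_{C_TL^2}\lesssim1,\qquad\|w\|_{C_TL^1}\lesssim\tfrac1n.
\end{equation}
In particular, $\|w\otimes w-W\otimes W\|_{C_TL^1}\lesssim\frac1n$. The terms of $W\otimes W$ with $\xi\neq\xi'$ are controlled by the last bound in \eqref{eq:B2}. Therefore
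\begin{equation}\label{eq:ww}
\Big\|w\otimes w-\sum_\xi a_\xi^2\phi_\xi^2\,\xi\otimes\xi\Big\|_{C_TL^1}\lesssim\tfrac1n.
\end{equation}
We take the trace, integrate over $\T^3$, and apply Lemma~\ref{l:av} with $f=a_\xi^2(t)$. Since $|\xi|^2=2$, we find
\begin{equation}\label{eq:energy}
\sup_{t\le T}\Big|\|w(t)\|_{L^2}^2-2\sum_\xi\|a_\xi(t)\|_{L^2}^2\Big|\lesssim\tfrac1n.
\end{equation}

\subsubsection{Estimates for $\tilde R$}

As $\cG$ and $\Delta\cG$ are bounded on $L^1$,
\[
\|R_{\rm lin}\|_{C_TL^1}\lesssim\sum_\xi\|F_\xi\|_{L^1}\lesssim\tfrac1n.
\]
For every $\delta>0$, \eqref{eq:w} yields
\[
\|v\otimes w\|_{C_TL^1}\lesssim\|v-e^{\delta\Delta}v\|_{C_TL^2}+\tfrac1n\|e^{\delta\Delta}v\|_{C_TL^\infty}.
\]
The first term tends to zero with $\delta$, because $v([0,T])$ is compact in $L^2$. Letting first $n\to\infty$ and then $\delta\to0$, and using \eqref{eq:ww}, we see that $\|R_{\rm quad}\|_{C_TL^1}\to0$.

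The functions $\xi\cdot\nabla a_\xi^2(t)$, $t\le T$, are bounded in $C^1(\T^3)$, so $\|R_{\rm osc}\|_{C_TL^1}\to0$ by Lemma~\ref{l:av}. Finally, $R_{\rm mol}$ does not depend on $n$, and $\|R_{\rm mol}\|_{C_TL^1}\le E_\ell/2$.

\subsubsection{Choice of parameters}

Consider the random variable
\[
D_{\ell,n}:=\|\tilde R\|_{C_TL^1}+\sup_{t\le T}\Big|\|w(t)\|_{L^2}^2-2\sum_\xi\|b_\xi(t)\|_{L^2}^2\Big|.
\]
By \eqref{eq:energy} and the estimates for $\tilde R$, we have $\limsup_{n\to\infty}D_{\ell,n}\le E_\ell$ $\bP$-a.s.\ for each $\ell$. In view of \eqref{eq:E}, we can fix $\ell$ such that $\bP(E_\ell\geq\eps)<\eps$. Fatou's lemma then gives
\[
\limsup_{n\to\infty}\bP(D_{\ell,n}>\eps)\le\bP(E_\ell\geq\eps)<\eps,
\]
and we fix $n$ such that $\bP(D_{\ell,n}>\eps)<\eps$. On the event $\{D_{\ell,n}\le\eps\}$, the bounds \eqref{eq:it} follow from the inequality in \eqref{eq:b}. This proves Proposition~\ref{p:it}.\qed

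\appendix

\section{Two elementary estimates}\label{s:A}

The operator $\cT$ has order $-1$, so its commutator with a smooth function has order $-2$. In three dimensions this is enough to pass from $L^1$ to $L^2$.

\begin{lemma}\label{l:com}
For smooth $a:\T^3\to\R$ and $F:\T^3\to\Sym$,
\[
\|\cT(aF)-a\,\cT F\|_{L^2}\le C\|a\|_{H^4}\|F\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The symbol $m$ of $\cT$ is bounded. For $|k|>1$ it coincides with a function which is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-1$. We claim that
\[
|m(k)-m(k-j)|\le C|j|^2(1+|k|)^{-2},\qquad j,k\in\Z^3.
\]
We may assume $j\neq0$. If $|k|>2|j|$, the segment from $k$ to $k-j$ stays at distance at least $|k|/2>1$ from the origin, and the mean value theorem gives the bound $C|j||k|^{-2}$. If $|k|\le2|j|$, then $1+|k|\le3|j|$ and the boundedness of $m$ suffices.

The $k$-th Fourier coefficient of $\cT(aF)-a\,\cT F$ is
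\[
\sum_j\hat a(j)\big(m(k)-m(k-j)\big)\hat F(k-j).
\]
Its modulus is at most $C(1+|k|)^{-2}\|F\|_{L^1}\sum_j|j|^2|\hat a(j)|$. Since $\sum_{k\in\Z^3}(1+|k|)^{-4}<\infty$, the lemma follows from Parseval's identity and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is a standard averaging property of fast oscillations; compare \cite{MS18}.

\begin{lemma}\label{l:av}
For each $n$, let $\phi_n$ be $\frac{2\pi}{n}$-periodic in each variable, with $\|\phi_n\|_{L^2}=1$. Then
\[
\Big|\int_{\T^3}f(\phi_n^2-1)\Big|\le\frac Cn\|f\|_{C^1},\qquad
\lim_{n\to\infty}\ \sup_{\|f\|_{C^1}\le1}\big\|K*\big(f(\phi_n^2-1)\big)\big\|_{L^1}=0.
\]
\end{lemma}

\begin{proof}
Divide $\T^3$ into $n^3$ cubes of side $2\pi/n$. The function $\phi_n^2-1$ has mean zero on each cube, so we may subtract from $f$ its value at the centre. As $\|\phi_n^2-1\|_{L^1}\le2$, the first bound follows.

Now let $K'$ be smooth and $\|f\|_{C^1}\le1$. We apply Young's inequality to $K-K'$, and the first bound to $K'(x-\cdot)f$ for each $x$. This gives
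\[
\big\|K*\big(f(\phi_n^2-1)\big)\big\|_{L^1}\le2\|K-K'\|_{L^1}+\frac Cn\|K'\|_{C^1}.
\]
We conclude by the density of smooth functions in $L^1$.
\end{proof}

\section{Logarithmic Mikado flows}\label{s:B}

The profiles below are periodic versions of the mollified dipoles of \cite{Z26}. We do not need them to have disjoint supports, so they can be written as Fourier series.

\begin{lemma}\label{l:blocks}
For every integer $n\geq2$ there are smooth $\phi_\xi:\T^3\to\R$ and $F_\xi:\T^3\to\Sym$, $\xi\in\Lambda$, satisfying \eqref{eq:B1} and \eqref{eq:B2}.
\end{lemma}

\begin{proof}
For $\xi=e_i\pm e_j$, let $\eta=e_i\mp e_j$ and let $e$ be the third coordinate vector. The integer vectors $\xi,\eta,e$ are mutually orthogonal. For $\tau>0$ define
\[
h(x):=\sum_{m\in\Z^2}e^{-\tau|m|^2}\exp\big(\mathrm i\,n(m_1e+m_2\eta)\cdot x\big),\qquad\psi:=-(e\cdot\nabla)\Delta^{-1}h.
\]
Both functions are smooth, $\frac{2\pi}n$-periodic in each variable, and constant in the direction $\xi$. The function $h$ is the heat kernel of $\T^2$ evaluated at $(ne\cdot x,n\eta\cdot x)$. It is therefore positive, and its mean is one. Hence
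\[
\|h\|_{L^1}=1,\qquad\|\psi\|_{L^1}\le\|K\|_{L^1}.
\]
On the other hand, Parseval's identity and the symmetry between $m_1$ and $m_2$ give
\[
\|\psi\|_{L^2}^2=\frac1{n^2}\sum_{m\neq0}\frac{m_1^2\,e^{-2\tau|m|^2}}{(m_1^2+2m_2^2)^2}\geq\frac1{8n^2}\sum_{m\neq0}\frac{e^{-2\tau|m|^2}}{|m|^2}\longrightarrow\infty\qquad\text{as }\tau\to0.
\]
We set
\[
\phi_\xi:=\frac{\psi}{\|\psi\|_{L^2}},\qquad F_\xi:=\frac{h}{\|\psi\|_{L^2}}\,(\xi\otimes e+e\otimes\xi).
\]
Since $\xi\cdot\nabla h=0$, the field $\dv F_\xi=\|\psi\|_{L^2}^{-1}(e\cdot\nabla h)\,\xi$ is divergence free. Its frequencies satisfy $|k|\geq n>1$. Thus
\[
\cT F_\xi=-\Delta^{-1}\dv F_\xi=\phi_\xi\,\xi,
\]
and \eqref{eq:B1} holds for every $\tau$.

Moreover, $\|F_\xi\|_{L^1}$ and $\|\phi_\xi\|_{L^1}$ tend to zero as $\tau\to0$. We choose $\tau=\tau_\xi$ for the six directions one after another. Each time we take it so small that both norms are at most $1/n$, and that $\|\phi_\xi\|_{L^1}\|\phi_{\xi'}\|_{L^\infty}\le1/n$ for all directions $\xi'$ already treated. This gives \eqref{eq:B2}.
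\end{proof}

\end{document}
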